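# The Kadanoff–Baym equations in 1+3 dimensions without ultraviolet cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kadanoff–Baym equations are the standard self-consistent description of quantum fields out of equilibrium. They are nonlinear equations for a function of two spacetime points, and their memory kernel is a product of distributions that are singular on the light cone. We solve them in the continuum for scalar fields with cubic interaction in 1+3 dimensions, in the two-loop approximation with vanishing mean field. There is a unique maximal solution for every coupling and for a large class of Gaussian initial states, which need not be homogeneous, small or of finite energy. After a time-independent mass renormalization, the solutions with cutoff converge to it. The limit is positive, obeys the canonical commutation relations, and has a commutator that vanishes at spacelike separation. The proof adapts the method of Lienert and Nöth for singular multi-time integral equations.

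## 1 Introduction

### 1.1 Motivation

We study the initial value problem for

$$
(\Box_x+M)G(x,y)=\int_{0<z^0<x^0}\!\!\! d^4z\,N^\rho(x,z)G(z,y)-\int_{0<z^0<y^0}\!\!\! d^4z\,N(x,z)G^\rho(z,y),
\tag{1}
$$

where

$$
N(x,y)=\tfrac{g^2}{2}\,G(x,y)^2
\tag{2}
$$

and $A^\rho:=-2\operatorname{Im}A$. Here $G(x,y)=\langle\varphi(x)\varphi(y)\rangle$ is the two-point function of a scalar field with squared mass $M$ and interaction $g\varphi^3/6$. These are the Kadanoff–Baym equations [1, 2] in the two-loop approximation.

Unlike mean-field equations, they describe collisions, decays and memory effects. Equations of this type are therefore a basic tool in the study of thermalization [3, 4]. For some cubic models with many components, the two-loop approximation has been argued to become exact [5, 6].

As written, (1) has no meaning. Already in the vacuum, $G$ behaves like $1/(x-y)^2$, and $G^\rho$ contains a delta distribution on the light cone. The square (2) is too singular to be cut off at $z^0=x^0$, so in practice one introduces an ultraviolet cutoff. The question is whether this cutoff can be removed from the full nonlinear time evolution with counterterms that depend neither on time nor on the state.

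We answer this question affirmatively for all cubic scalar interactions. These are the superrenormalizable polynomial self-interactions in 1+3 dimensions.

### 1.2 Previous works

The renormalization of self-consistent approximations in equilibrium is understood at the diagrammatic level [7, 8]. Out of equilibrium, Borsányi and Reinosa [9] gave numerical evidence for a continuum limit with specially prepared initial conditions. Garny and Müller [10] studied non-Gaussian initial correlations. The work closest to our problem is that of Garny and Reinosa [11], who showed in a superrenormalizable model how such correlations remove cutoff effects tied to the initial time. These works do not contain existence or convergence theorems.

Rigorous results are available in neighbouring settings. They include the two-time equations of mean-field spin glasses [12] and the nonequilibrium Green's function formalism for discrete systems [13], neither of which has an ultraviolet problem. The relativistic results concern mean-field models: see [14] for global solutions with cutoff, [15] for the formulation of the initial value problem, and [16, 17] for linearized equations. We know of no earlier existence theorem for relativistic Kadanoff–Baym equations in 1+3 dimensions without cutoff, even for homogeneous states.

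Our method comes from Lienert and Nöth [18], who built on [19]. They solved the linear equation

$$
\psi(x,y)=\psi^{\rm free}(x,y)+\text{const}\int d^4x'd^4y'\,G^{\rm ret}(x-x')G^{\rm ret}(y-y')\,\delta((x'-y')^2)\,\psi(x',y').
$$

They first integrate the light cone singularities exactly. The resulting Volterra operator is then a contraction, for any coupling, in a supremum norm weighted in the two times.

Eq. (1) can be brought into the same form, with the unknown $G$ in place of the delta distribution. Three changes are then needed.

- Since $G$ is not a function, we replace the spatial supremum by an operator norm between Sobolev spaces.
- The first correction to the vacuum just fails to lie in the space where products can be estimated, so its oscillation must be used.
- The nonlinearity requires a second weight, which depends on the later of the two times.

Exponential time weights go back to Bielecki [20]. Subtracting explicit singular terms before a fixed point argument is familiar from Da Prato and Debussche [21].

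### 1.3 Overview of the paper

Sec. 2 defines the equation with and without cutoff. Sec. 3 states bounds for its singular terms (Thm. 3.1), existence and uniqueness (Thm. 3.2), the continuum limit (Thm. 3.3), and positivity and causality (Thm. 3.4). The proofs follow in Sec. 4, and Sec. 5 lists what remains open.

## 2 Precise formulation of the problem

We allow $n$ real fields with potential $\frac12M_{ab}(t)\varphi_a\varphi_b+\frac16g_{abc}\varphi_a\varphi_b\varphi_c$. Both $M$ and $g$ are real and symmetric, and $M$ is $C^1$.

The mean field is set to zero, as in (1). This is automatic for symmetric states of models such as $g\varphi_1\varphi_2\varphi_3$ or those of [5]. In general it amounts to fixing the mean field by an external source.

**Notation.** A *kernel* is a strongly measurable family $A(t,t')$, $t,t'\ge0$, of operators on $L^2(\mathbb R^3,\mathbb C^n)$. We put

$$
(AB)(t,t')=\int_0^\infty A(t,r)B(r,t')\,dr,\qquad A^*(t,t')=A(t',t)^*,\qquad \tau=t-t'.
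$$

The kernel is *Hermitian* if $A^*=A$. It is *positive* if $\sum_{i,j}\langle f_i,A(t_i,t_j)f_j\rangle\geq0$ for all finite families. The imaginary part in $A^\rho$ is taken entrywise in position space, and $\theta A$ is the restriction of $A$ to $t>t'$.

Radial Fourier multipliers are identified with their symbols, which are functions of $k=|\mathbf k|$. We write $U(\tau)=\sin(k\tau)/k$, and $U$ without argument for the retarded kernel $\theta(\tau)U(\tau)$. With $\langle k\rangle=(1+k^2)^{1/2}$, let

$$
\|A\|_{\alpha,\beta}=\|\langle k\rangle^\alpha A\langle k\rangle^\beta\|_{L^2\to L^2}.
$$

We fix $1<s<5/4$ and put $\sigma=s-1$. The Banach space $\mathcal R_T$ consists of the Hermitian kernels on $[0,T]^2$ with

$$
\|R\|_T:=\sup_{t,t'\le T}\|R(t,t')\|_{s,s}<\infty .
$$

**Initial data.** The massless vacuum and its high-frequency part are

$$
G_v=\frac{e^{-ik\tau}}{2k},\qquad G_0=1_{k\geq1}\,G_v .
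$$

The data are $\Gamma_{ij}=\partial_t^i\partial_{t'}^jG(0,0)$ for $i,j\in\{0,1\}$. Let $\Gamma^0$ be the data of $G_0$. We call $\Gamma$ *admissible* if it is positive semidefinite as a $2\times2$ block form and

$$
\Gamma_{00}^\rho=\Gamma^\rho_{11}=0,\qquad \Gamma^\rho_{10}=-\Gamma_{01}^\rho=1,\qquad \|\Gamma_{ij}-\Gamma^0_{ij}\|_{s-i,s-j}<\infty .
\tag{3}
$$

The first two conditions are the canonical commutation relations. With $U_0(t)=\cos kt$ and $U_1(t)=U(t)$, define

$$
G^{\rm free}(t,t')=\sum_{i,j}U_i(t)\Gamma_{ij}U_j(t').
$$

This kernel is positive, $(G^{\rm free})^\rho=U-U^*$, and $R^{\rm free}:=G^{\rm free}-G_0\in\mathcal R_T$ for every $T$.

**The equation with cutoff.** For $n$ fields, (2) reads $N=Q(G,G)$, where

$$
Q(A,B)_{aa'}(x,y)=\frac12\sum g_{abc}\,g_{a'b'c'}\,A_{bb'}(x,y)B_{cc'}(x,y).
$$

For $0<\varepsilon\le1$ we smear each field in the interaction with $S=e^{-\varepsilon k/2}$ and add a mass counterterm. Thus $Q$ and $M$ are replaced by

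$$
Q_\varepsilon(A,B)=S\,Q(SAS,SBS)\,S,\qquad M_\varepsilon=M+2\lambda\log\frac1\varepsilon,\qquad
\lambda_{aa'}=\frac1{32\pi^2}\sum_{b,c} g_{abc}g_{a'bc}.
\tag{4}
$$

We seek a Hermitian solution of (1), bounded in $\|\cdot\|_{1/2,1/2}$, with data $\Gamma$. As usual, the system includes the conditions $G^\rho=0$ and $\partial_tG^\rho=1$ at $t=t'$. Derivatives are weak.

**The two-time integral equation.** Let $V=\theta N^\rho-M_\varepsilon(t)\delta(t-t')$ and $K=UV$. For $\varepsilon>0$, $K$ is a Volterra operator with bounded kernel, so $Z=(1-K)^{-1}$ exists. The problem is equivalent to

$$
(1-K)\,G\,(1-K)^*=G^{\rm free}+UNU^* .
\tag{5}
$$

This is a version of Keldysh's formula [2], and we recall the argument. Since $N^\rho=V-V^*$,

$$
(UNU^*)^\rho=KU^*-UK^* .
\tag{6}
$$

As $Z$ is real, (5) implies

$$
G^\rho=Z\big[U(1-K)^*-(1-K)U^*\big]Z^*=ZU-(ZU)^* .
\tag{7}
$$

Multiplying (5) by $Z^*$ on the right and applying $\Box_x$ gives $(\Box_x-V)G=N(ZU)^*$. By (7), this is (1), and the equal-time conditions hold.

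Conversely, the imaginary part of (1) and the equal-time conditions give $\theta G^\rho=ZU$. Hence $(1-K)G(1-K)^*-UNU^*$ solves the wave equation in $x$. It is Hermitian and has data $\Gamma$, so it equals $G^{\rm free}$.

**Definition of the vacuum terms.** For radial functions,

$$
\int d^3\mathbf p\;F_1(|\mathbf p|)F_2(|\mathbf k-\mathbf p|)=\frac{2\pi}{k}\int_0^\infty dp\int_{|p-k|}^{p+k}dq\;pq\,F_1(p)F_2(q).
\tag{8}
$$

This gives $Q_\varepsilon(G_v,G_v)=\lambda\nu_\varepsilon$, with

$$
\nu_\varepsilon=\frac{e^{-2\varepsilon k}e^{-ik\tau}}{\varepsilon+i\tau}=e^{-2\varepsilon k}\int_0^\infty d\mu\,e^{-\varepsilon\mu}e^{-i(k+\mu)\tau}.
\tag{9}
$$

We integrate this singular factor against the retarded Green's functions before making any estimate. Set $W_\varepsilon=U\nu_\varepsilon U^*$ and, for $\tau>0$ and $t>r$,

$$
J_\varepsilon(\tau)=\int_0^\tau du\,U(\tau-u)\nu^\rho_\varepsilon(u)-2U(\tau)\log\frac1\varepsilon,\qquad
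K_0(t,r)=\lambda J_\varepsilon(t-r)-U(t-r)M(r).
$$

The limits $J_0$ and $W_0$ are computed in Sec. 4.1.

The first correction to $G_0$ is $K_0G_0+G_0K_0^*+\lambda W_\varepsilon$. Its leading part will turn out to be

$$
G_1=1_{k\ge1}\,k^{-2}e^{-ik\tau}\,w_\varepsilon(t,t',k),
\tag{10}
$$

where

$$
\begin{aligned}
w_\varepsilon&=v(t,k)+v(t',k)^\dagger+\frac\lambda4e^{-2\varepsilon k}\int_0^\infty d\mu\,e^{-\varepsilon\mu}e_t(\mu)\overline{e_{t'}(\mu)},\qquad e_t(\mu)=\int_0^t e^{-i\mu u}du,\\
v(t,k)&=\frac i4\int_0^t\big(\lambda\overline{f_\varepsilon(u,k)}-M(u)\big)du,\qquad
f_\varepsilon(u,k)=\ell_\varepsilon(k)+e^{-2\varepsilon k}\log(\varepsilon-iu),\\
\ell_\varepsilon(k)&=E_1(2\varepsilon k)+(e^{-2\varepsilon k}-2)\log\frac1\varepsilon,\qquad \ell_0(k)=-\gamma_E-\log2k .
\end{aligned}
$$

Here $E_1$ is the exponential integral and $\gamma_E$ is Euler's constant. We put

$$
G_*=G_0+G_1,\qquad Y=K_0G_0+G_0K_0^*+\lambda W_\varepsilon-G_1 .
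$$

**Definition of the equation without cutoff.** Write $G=G_*+R$ with $R\in\mathcal R_T$. Then $N=\lambda\nu_\varepsilon+N_1[R]$, where

$$
\begin{aligned}
N_1[R]&=N_*+2Q_\varepsilon(G_*,R)+Q_\varepsilon(R,R),\\
N_*&=\big[Q_\varepsilon(G_0,G_0)-\lambda\nu_\varepsilon\big]+2Q_\varepsilon(G_0,G_1)+Q_\varepsilon(G_1,G_1).
\end{aligned}
\tag{11}
$$

Sec. 4.1 shows that every term of (11) makes sense at $\varepsilon=0$ for $t\neq t'$. With $K_1=U\theta N_1^\rho$ and $K=K_0+K_1$, Eq. (5) becomes

$$
(1-K)\,G\,(1-K)^*=G^{\rm free}+\lambda W_\varepsilon+UN_1[R]\,U^* .
\tag{12}
$$

A *solution without cutoff* on $[0,T]$ is a kernel $G\in G_*+\mathcal R_T$ that satisfies (12) with $\varepsilon=0$.

**Remarks.**

1. *Examples of admissible data.* Let $\Omega^2=-\Delta+P(\mathbf x)\geq c>0$, with $P$ real, symmetric and bounded. The ground state has $\Gamma_{00}=\Omega^{-1}/2$, $\Gamma_{11}=\Omega/2$ and $\Gamma_{01}=i/2$. It satisfies (3), by $\Omega^{-1}=\frac2\pi\int_0^\infty(\Omega^2+y^2)^{-1}dy$ and the resolvent identity. The thermal states of $\Omega$ are admissible as well.
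2. *Large data.* One may add to $\Gamma$ any real positive form with finite norms (3). No decay in space is required.

## 3 Results

### 3.1 The equation without cutoff

The first theorem controls the singular terms uniformly in the cutoff.

**Theorem 3.1 (Bounds for the renormalized terms).** *Let $T,B>0$ and $\|R\|_T,\|R'\|_T\le B$. There is a constant $C$, independent of $\varepsilon\in[0,1]$ and locally bounded in $g$, such that on $[0,T]^2$*

$$
|K_0|\le C|\tau|^{-1/2}\langle k\rangle^{-7/8},\qquad |G_1|\le C\langle k\rangle^{-15/8},\qquad |Y|\le C\langle k\rangle^{-5/2},
\tag{13}
$$

$$
\|N_1[R](t,t')\|_{\sigma,\sigma}\le C|\tau|^{-1/2},
\tag{14}
$$

$$
\|(N_1[R]-N_1[R'])(t,t')\|_{\sigma,\sigma}\le C\|(R-R')(t,t')\|_{s,s}.
\tag{15}
$$

*As $\varepsilon\to0$, the multipliers $K_0$, $G_1$, $Y$ and $N_*$ converge in the weighted supremum norms expressed by (13) and (14).*

The next two theorems are the main results.

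**Theorem 3.2 (Existence of dynamics).** *For every $g$, $M$ and admissible $\Gamma$, there are $T_*\in(0,\infty]$ and a kernel $G=G_*+R$ which is the unique solution without cutoff on $[0,T]$ for every $T<T_*$. If $T_*<\infty$, then $\|R\|_T\to\infty$ as $T\uparrow T_*$.*

*The time $T_*$ is lower semicontinuous in $(\Gamma,g)$, and $R\in\mathcal R_T$ depends continuously on $(\Gamma,g)$, with $\Gamma$ measured in the norms (3). For fixed $\Gamma$ and $M$, one has $T_*\to\infty$ as $g\to0$.*

### 3.2 Removal of the cutoff

**Theorem 3.3 (Continuum limit).** *Let $T<T_*$. For all sufficiently small $\varepsilon>0$, the Kadanoff–Baym equations with the cutoff and counterterm (4) have a unique solution $G_\varepsilon$ on $[0,T]$ with data $\Gamma$, and*

$$
\lim_{\varepsilon\to0}\ \sup_{t,t'\le T}\|G_\varepsilon(t,t')-G(t,t')\|_{1/2,1/2}=0 .
$$

**Theorem 3.4 (Positivity and causality).** *The solution without cutoff has the following properties.*

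1. *$G$ is positive.*
2. *The canonical commutation relations hold at all times: for $t,t'\le T<T_*$, one has $\|G^\rho(t,t')-U(\tau)\|_{0,0}\le C_T|\tau|^{3/2}$.*
3. *$G^\rho(x,y)$ vanishes for spacelike separated $x$ and $y$.*

**Remarks.**

1. *The limit is interacting.* The amplitude $w_0$ contains the term $-\frac i4\lambda\tau\log k$, which $R$ cannot cancel because $2s>2$. For a free field, $w_0$ is bounded. Thus for $g\neq0$ the limit is not a free solution with admissible data, whatever the mass.
2. *The initial time.* At $t=t'=0$, the derivative $\partial_t^2G_\varepsilon$ contains the counterterm and diverges. Singularities of this kind motivate the non-Gaussian data of [11]. Thm. 3.3 shows that in the present model they do not obstruct the convergence of $G_\varepsilon$ itself.
3. *Existence time.* We do not claim that $T_*=\infty$. A cubic potential is unbounded below, so global existence for all data should not be expected.

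## 4 Proofs

The notation $\lesssim$ hides constants that may depend on $T$, $g$, $M$ and the exponents, but not on $\varepsilon$. The number $\eta>0$ is arbitrarily small.

### 4.1 Proof of Theorem 3.1

#### 4.1.1 Estimate of the renormalized memory term

For $k\ge1$, insert $\nu^\rho_\varepsilon=i\nu_\varepsilon-i\overline{\nu_\varepsilon}$ into $J_\varepsilon$ and expand the sine. This gives $kJ_\varepsilon(\tau)=\operatorname{Im}(e^{ik\tau}j_\varepsilon)$, where

$$
\begin{aligned}
j_\varepsilon&=e^{-2\varepsilon k}\int_0^\tau\Big(\frac{ie^{-2iku}}{\varepsilon+iu}-\frac{i}{\varepsilon-iu}\Big)du-2\log\frac1\varepsilon\\
&=f_\varepsilon(\tau,k)-E_1\big(2k(\varepsilon+i\tau)\big).
\end{aligned}
\tag{16}
$$

We claim that

$$
|\ell_\varepsilon(k)|+k|\ell_\varepsilon'(k)|\lesssim1+\log k .
\tag{17}
$$

If $\varepsilon k\geq1$, the bound on $\ell_\varepsilon$ follows from $\log(1/\varepsilon)\le\log k$. If $\varepsilon k\le1$, the expansion $E_1(x)=-\gamma_E-\log x+O(x)$ gives

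$$
\ell_\varepsilon=\ell_0+O\big(\varepsilon k\,(1+\log(1/\varepsilon))\big),
$$

and we use $\log(1/\varepsilon)\le|\log\varepsilon k|+\log k$. The same inequality bounds $k\ell'_\varepsilon=-e^{-2\varepsilon k}(1+2\varepsilon k\log(1/\varepsilon))$. This proves (17).

Furthermore,

$$
|\log(\varepsilon-i\tau)|\lesssim1+|\log\tau|,\qquad |E_1(z)|\le C_\kappa|z|^{-\kappa}\quad(\operatorname{Re}z\ge0,\ 0<\kappa\le1).
\tag{18}
$$

Hence $|J_\varepsilon|\lesssim\tau^{-\eta}k^{\eta-1}$ for $k\geq1$.

For $k\le1$ we use the identity

$$
\begin{aligned}
J_\varepsilon(\tau)={}&2e^{-2\varepsilon k}\int_0^\tau\frac{u\,[U(\tau-u)\cos ku-U(\tau)]+\varepsilon\,U(\tau-u)\sin ku}{u^2+\varepsilon^2}\,du\\
&+U(\tau)\Big[e^{-2\varepsilon k}\log(\tau^2+\varepsilon^2)+2(e^{-2\varepsilon k}-1)\log\frac1\varepsilon\Big].
\end{aligned}
$$

The numerator is $O(u^2+\varepsilon u)$ and $|U(\tau)|\le\tau$, so $J_\varepsilon$ is bounded. The identity holds for every $k$ and also gives the limit

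$$
J_0(\tau)=2\int_0^\tau\frac{U(\tau-u)\cos ku-U(\tau)}{u}\,du+2U(\tau)\log\tau .
\tag{19}
$$

Altogether, $|K_0|\lesssim|\tau|^{-\eta}\langle k\rangle^{\eta-1}$.

#### 4.1.2 Estimate of the first correction

Since $|e_t(\mu)|\lesssim\langle\mu\rangle^{-1}$, the bounds (17) and (18) give

$$
|w_\varepsilon|+k|\partial_kw_\varepsilon|\lesssim k^\eta\qquad(k\geq1).
\tag{20}
$$

In particular, $|G_1|\lesssim\langle k\rangle^{\eta-2}$.

For $k\geq1$, put $m(u)=\lambda j_\varepsilon(u,k)-M(t-u)$. Then

$$
(K_0G_0)(t,t')=\frac{ie^{-ik\tau}}{4k^2}\int_0^t\big(\overline{m(u)}-e^{2iku}m(u)\big)\,du .
$$

The $E_1$ terms contribute $O(k^{\eta-1})$ to the integral, by (18) with $\kappa=1-\eta$. The other oscillating terms also contribute $O(k^{\eta-1})$: estimate them directly on $u\le1/k$ and integrate by parts on $u\geq1/k$. Therefore

$$
K_0G_0=k^{-2}e^{-ik\tau}v(t,k)+O(k^{\eta-3}).
$$

By (9),

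$$
W_\varepsilon=e^{-2\varepsilon k}\int_0^\infty d\mu\,e^{-\varepsilon\mu}h_t(\mu)\overline{h_{t'}(\mu)},
$$

where

$$
h_t(\mu)=\int_0^tU(t-u)e^{-i(k+\mu)u}du=\frac{i}{2k}\big(e^{-ikt}e_t(\mu)-e^{ikt}e_t(\mu+2k)\big).
$$

This formula also defines $W_0$. For $k\le1$, integration by parts gives $|h_t|\lesssim\langle\mu\rangle^{-1}$, so $W_\varepsilon$ is bounded.

For $k\geq1$, the product of the first summands of $h_t$ and $h_{t'}$ gives the last term of $w_\varepsilon$. The other products contribute at most

$$
Ck^{-2}\int_0^\infty\frac{d\mu}{\langle\mu\rangle(\mu+k)}\lesssim k^{\eta-3}.
$$

Thus $|Y|\lesssim\langle k\rangle^{\eta-3}$, and (13) is proved.

#### 4.1.3 Estimate of the products containing the remainder

**Lemma 4.1.** *Let $0<\alpha,\beta<3/2$ and $\zeta:=\alpha+\beta-3/2>0$. Then*

$$
\|Q(A,B)\|_{\zeta,\zeta}\lesssim\|A\|_{\alpha,\alpha}\|B\|_{\beta,\beta}.
$$

*Proof.* Let $(\Pi f)_a(\mathbf x)=2^{-1/2}\sum g_{abc}f_{bc}(\mathbf x,\mathbf x)$. For smooth kernels,

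$$
Q(A,B)=\Pi\,(A\otimes B)\,\Pi^* .
\tag{21}
$$

The Fourier transform of $\Pi f$ is a linear combination of the integrals $\int\hat f_{bc}(\mathbf p,\mathbf k-\mathbf p)\,d^3\mathbf p$. Moreover,

$$
\int\langle \mathbf p\rangle^{-2\alpha}\langle\mathbf k-\mathbf p\rangle^{-2\beta}d^3\mathbf p\lesssim\langle k\rangle^{-2\zeta}.
$$

By Cauchy–Schwarz, $\Pi$ is bounded from $H^\alpha\otimes H^\beta$ to $H^\zeta$. Hence (21) defines $Q(A,B)$ in general and gives the bound. ∎

We take $(\alpha,\beta)=(1/2,s)$, so that $\zeta=\sigma$. Both $G_*$ and $R$ are bounded in $\|\cdot\|_{1/2,1/2}$, and $S$ is a contraction on every Sobolev space. This proves (15), and it proves (14) except for the term $N_*$.

#### 4.1.4 Estimate of the borderline product

The bracket in (11) involves only momenta with $p<1$ or $q<1$. It is therefore bounded by

$$
C\int_{|\mathbf p|<1}\frac{d^3\mathbf p}{|\mathbf p||\mathbf k-\mathbf p|}\lesssim\langle k\rangle^{-1}.
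$$

The convolution $Q_\varepsilon(G_1,G_1)$ converges absolutely and is $O(\langle k\rangle^{2\eta-1})$.

The term $Q_\varepsilon(G_0,G_1)$ does not converge absolutely at $\varepsilon=0$. Let $z=\varepsilon+i\tau$ and $\tau\ne0$. By (8), and up to the factor $e^{-\varepsilon k}$, its entries are linear combinations of the entries of

$$
I=\frac1k\int_1^\infty\frac{dp}{p}\,w_\varepsilon(t,t',p)\,e^{-zp}\int_{\max(1,|p-k|)}^{p+k}dq\,e^{-zq}.
$$

At $\varepsilon=0$ the outer integral is understood as an improper integral. We show that

$$
|I|\lesssim|z|^{-\kappa}\langle k\rangle^{\eta-\kappa}\qquad(0<\eta<\kappa<1).
\tag{22}
$$

Put $L=k+1$. For $p\le L$, the $q$-integral is at most $2\min(k,1/|z|)$ in modulus. For $k\geq1$ we bound this by $2k^{1-\kappa}|z|^{-\kappa}$, and for $k\le1$ by $2k$. With (20), this part satisfies (22).

The part with $p\geq L$ equals

$$
\frac{2\sinh zk}{zk}\int_L^\infty e^{-2zp}\,\frac{w_\varepsilon(t,t',p)}{p}\,dp .
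$$

The two phases have added because both factors have positive frequency. The prefactor is at most $2e^{\varepsilon k}$ in modulus, and it is absorbed by $|e^{-2zp}|\le e^{-2\varepsilon k}$.

Split the integral at $p_0=\max(L,1/|z|)$. The interval $[L,p_0]$ contributes only if $|z|L<1$. Its contribution is then at most

$$
C|z|^{-\eta}\le C|z|^{-\kappa}L^{\eta-\kappa}.
$$

On $[p_0,\infty)$, integration by parts and (20) prove convergence and give the bound

$$
C|z|^{-1}p_0^{\eta-1}\le C|z|^{-\kappa}L^{\eta-\kappa}.
$$

This proves (22). Since $2\sigma<1/2$, we may choose $\kappa<1/2$ with $\kappa-\eta>2\sigma$. Then (14) follows.

#### 4.1.5 Convergence

The formulas above show that $K_0$, $G_1$, $Y$ and $N_*$ converge uniformly for bounded $k$, where for $K_0$ and $N_*$ we keep $|\tau|$ away from zero. For $I$, this uses the uniform bound on the tail obtained by integration by parts.

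Each multiplier was bounded with strictly better exponents than (13) and (14) require. Large $k$ and small $|\tau|$ therefore contribute uniformly little to those norms. This gives the asserted convergence. ∎

### 4.2 Proof of Theorem 3.2

#### 4.2.1 Reduction to a fixed point problem

Let $N_1$ be any Hermitian kernel that satisfies (14). Since $|U(\tau)|\lesssim\langle k\rangle^{-1}$,

$$
\|K_1(t,r)\|_{s,\sigma}\le C,\qquad\|UN_1U^*\|_T\le C .
\tag{23}
$$

Hence $K(t,r)$ is bounded on $H^\alpha$ for $0\le\alpha\le s$, with norm at most $C(t-r)^{-1/2}$.

In the norm $\sup_te^{-\gamma t}\|f(t)\|_{H^\alpha}$, the operator $K$ has norm at most $C\sqrt{\pi/\gamma}$. For large $\gamma$ it is a contraction, whatever the coupling. Thus $Z=\sum_{j\geq0}K^j$ is a bounded Volterra operator on $[0,T]$. We apply it in each of the two time variables.

With $G=G_*+R$, Eq. (12) reads $(1-K)R(1-K)^*=F$, where

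$$
\begin{aligned}
F={}&R^{\rm free}+UN_1U^*+Y+K_0G_1+G_1K_0^*-K_0G_*K_0^*\\
&+K_1G_*(1-K_0)^*+(1-K_0)G_*K_1^*-K_1G_*K_1^* .
\end{aligned}
\tag{24}
$$

By (13), the last four terms of the first line are multipliers of size $O(\langle k\rangle^{-5/2})$. They are bounded in $\|\cdot\|_{s,s}$ because $2s<5/2$.

For the second line, note that $G_*=O(\langle k\rangle^{-1})$ and $s-\sigma=1$. Therefore

$$
\|K_1(t,r)G_*(r,t')\|_{s,s}\le\|K_1(t,r)\|_{s,\sigma}\,\|G_*(r,t')\|_{-\sigma,s}\le C .
$$

Multiplication by $K_0^*$ or $K_1^*$ on the right preserves this bound, and the middle term is the adjoint of the first. Hence $F\in\mathcal R_T$.

Define

$$
\mathcal A(N_1)=ZFZ^*,\qquad\mathcal T_\varepsilon R=\mathcal A(N_1[R]).
$$

The solutions of (12) are exactly the fixed points of $\mathcal T_\varepsilon$.

Now let $\|R\|_T,\|R'\|_T\le B$ and $d(t)=\int_0^t\|R-R'\|_u\,du$. By (15), for $r\le t_1\le t$,

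$$
\|(K_1-K_1')(t_1,r)\|_{s,\sigma}\le Cd(t),\qquad\|U(N_1-N_1')U^*\|_t\le Cd(t).
$$

It follows that $\|F-F'\|_t\le Cd(t)$. Using $Z-Z'=Z(K_1-K_1')Z'$, we obtain

$$
\|\mathcal T_\varepsilon R-\mathcal T_\varepsilon R'\|_t\le C(B,T)\int_0^t\|R-R'\|_u\,du\qquad(t\le T),
\tag{25}
$$

uniformly in $\varepsilon\in[0,1]$.

#### 4.2.2 The contraction argument

The following lemma does not depend on which spatial operator norm is used in $\|\cdot\|_t$.

**Lemma 4.2.** *Let $\mathcal T$ map bounded Hermitian kernels on $[0,T]^2$ to such kernels, consistently for all $T$, and assume (25).*

*(a) Let $R$ be a bounded fixed point on $[0,T_1)^2$, where $T_1\ge0$. Let $R^\circ$ be any bounded Hermitian extension to $[0,T_1+1]^2$. Then for some $\delta>0$, the iterates $\mathcal T^jR^\circ$ converge on $[0,T_1+\delta]^2$ to a fixed point that extends $R$.*

*(b) There is a unique maximal fixed point. Its existence time is positive, and if that time is finite, its norm diverges there.*

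*(c) Let $R$ be a fixed point on $[0,T]^2$. Suppose that maps $\mathcal T_j$ satisfy (25) with common constants and that $\|\mathcal T_jR-R\|_T\to0$. Then for large $j$ they have fixed points $R_j$ on $[0,T]^2$, and $\|R_j-R\|_T\to0$.*

*Proof.* Introduce the norm

$$
\|R\|^{(\gamma)}=\sup_{t\le T}e^{-\gamma t}\|R\|_t ,
$$

which corresponds to the weight $e^{\gamma\max(t,t')}$. For $\gamma=2C(B,T)$, the estimate (25) makes $\mathcal T$ a contraction with constant $1/2$ on $\{\|R\|_T\le B\}$. This gives uniqueness.

For (a), let $B=1+\max(\|R^\circ\|_{T_1+1},\|\mathcal TR^\circ\|_{T_1+1})$. Consider the kernels on $[0,T_1+\delta]^2$ that extend $R$ and are bounded by $B$. By (25), this closed set is invariant if $\delta\le1$ and $2B\,C(B,T_1+1)\,\delta\le1$. Banach's fixed point theorem gives (a), and (b) follows.

For (c), take $B=\|R\|_T+1$ and the corresponding $\gamma$. The ball $\|R'-R\|^{(\gamma)}\le e^{-\gamma T}$ is invariant under $\mathcal T_j$ as soon as $\|\mathcal T_jR-R\|_T\le e^{-\gamma T}/2$. The fixed point in this ball satisfies $\|R_j-R\|_T\le2e^{\gamma T}\|\mathcal T_jR-R\|_T$. ∎

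Part (b), applied to $\mathcal T_0$, proves the first half of Thm. 3.2. For fixed $R$, the kernels $F$ and $K$ are polynomial in $(\Gamma,g)$, so $\mathcal T_0R$ is continuous in these parameters. Part (c) gives continuous dependence and the lower semicontinuity of $T_*$. Finally, at $g=0$ the map $\mathcal T_0$ is constant, so that $T_*=\infty$ there. ∎

### 4.3 Proof of Theorem 3.3

Fix $\varepsilon>0$ first. By Lemma 4.1 with $\alpha=\beta=1$, the map $Q_\varepsilon$ is bounded for the norm $\|\cdot\|_{1/2,1/2}$. The argument leading to (25) then shows that

$$
\mathcal S_\varepsilon G=Z\big(G^{\rm free}+UQ_\varepsilon(G,G)U^*\big)Z^*
\tag{26}
$$

satisfies the hypotheses of Lemma 4.2 in that norm, with constants depending on $\varepsilon$. Hence the solution with cutoff is unique.

For the limit, choose $s'\in(1,s)$ and put $\delta=(s-s')/2$ and $\sigma'=s'-1$. All estimates of Secs. 4.1 and 4.2 also hold with $s'$ in place of $s$. Let $R$ be the remainder of the solution without cutoff.

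We have $|1-S|\le C\varepsilon^\delta\langle k\rangle^\delta$. Hence, uniformly on $[0,T]^2$, the kernel $SG_*S$ converges in $\|\cdot\|_{1/2-\delta,1/2-\delta}$ and $SRS$ converges in $\|\cdot\|_{s-\delta,s-\delta}$.

By Lemma 4.1, the products in (11) that contain $R$ then converge in $\|\cdot\|_{\sigma',\sigma'}$. Their outer factors $S$ can be removed in the limit, because the products are bounded in $\|\cdot\|_{\sigma,\sigma}$. Thm. 3.1 gives the convergence of all other ingredients of $K$ and of (24).

Consequently $\mathcal T_\varepsilon R\to\mathcal T_0R=R$ in the norm with exponent $s'$. Lemma 4.2(c) yields fixed points $R_\varepsilon\to R$ on $[0,T]^2$. The kernel $G_\varepsilon=G_*+R_\varepsilon$ solves (5), and it converges to $G$ because $G_1$ converges as well. ∎

### 4.4 Proof of Theorem 3.4

**Positivity.** Let $\varepsilon>0$. By Schur's product theorem, the pointwise tensor product of positive kernels is positive. Thus (21) shows that the map (26) preserves positivity.

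Suppose that $G_\varepsilon$ is positive on $[0,T_1)^2$, which is vacuously true for $T_1=0$. Its extension by zero is positive. Iterating (26) from this extension, Lemma 4.2(a) shows that $G_\varepsilon$ is positive on a larger square. Hence $G_\varepsilon$ is positive as long as it exists. By Thm. 3.3, $G$ is positive too.

**Commutation relations.** The part of (6) that involves $\nu_\varepsilon$ reads $\lambda W_\varepsilon^\rho=K_0U^*-UK_0^*$, and it passes to the limit $\varepsilon\to0$. Therefore (7) holds at $\varepsilon=0$ for $G_*+\mathcal A(N_1)$, whenever $N_1$ is Hermitian and satisfies (14).

For $t>t'$ this gives $G^\rho-U=KZU$. On $L^2$ we have $\|(ZU)(r,t')\|\lesssim r-t'$ and $\|K(t,r)\|\lesssim(t-r)^{-1/2}$. Integration over $r$ gives the claimed bound. The case $t<t'$ follows by taking adjoints.

**Causality.** Let $\varepsilon=0$. Call a kernel *causal* if it vanishes on $O=\{|\mathbf x-\mathbf y|>|\tau|\}$. We use two facts.

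*(i) If $N_1^\rho$ is causal, then so is $(G_*+\mathcal A(N_1))^\rho$.*

The wave propagators $U(u)$ and $\cos ku$ are supported in $|\mathbf x-\mathbf y|\le u$. By (19), $K_0$ is causal. Compositions of retarded causal kernels are causal, so $K_1$ and $ZU$ are causal. The claim follows from (7).

*(ii) If $(G_*+R)^\rho$ is causal, then so is $N_1[R]^\rho$.*

Fix $\tau\neq0$ and put $\widehat G=G_*+R-G_v$. The estimates of Sec. 4.1 also apply when $w_0$ is kept fixed and only the smearing is removed. They show that, as distributions,

$$
N_1[R]=\lim_{\varepsilon\to0}\big[2Q(SG_vS,S\widehat GS)+Q(S\widehat GS,S\widehat GS)\big].
$$

On $O$, the kernel $SG_vS$ converges locally in $C^\infty$ to the real function $[4\pi^2(|\mathbf x-\mathbf y|^2-\tau^2)]^{-1}$. By assumption, $\widehat G$ is then real on $O$. Hence the limit of the first term is real there.

For the second term, $\widehat G$ is the sum of a smooth kernel and an operator with finite $\|\cdot\|_{7/8,7/8}$ norm. Lemma 4.1 applies to such operators. Its product vanishes on any open set where one factor vanishes, as one sees by smoothing that factor with a compactly supported mollifier. Hence $\operatorname{Im}Q(\widehat G,\widehat G)=2Q(\operatorname{Re}\widehat G,\operatorname{Im}\widehat G)$ vanishes on $O$. This proves (ii).

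Now suppose that $G^\rho$ is causal on $[0,T_1)^2$, where $0\le T_1<T_*$. Then

$$
R^\circ=\mathcal A\big(1_{[0,T_1)^2}\,N_1[R]\big)
$$

agrees with $R$ on that square. By (i) and (ii), $(G_*+\mathcal T_0^jR^\circ)^\rho$ is causal for every $j\ge0$. Lemma 4.2(a) shows that $G^\rho$ is causal on a larger square. It is therefore causal on $[0,T_*)^2$. ∎

## 5 Conclusions

The two-loop Kadanoff–Baym equations for cubic scalar interactions with vanishing mean field define a dynamics in the continuum in 1+3 dimensions. One logarithmic mass counterterm suffices, and it is the same for all admissible states and all times. Removing the cutoff preserves positivity and the commutation relations, and it yields local commutativity. The method of [18] thus extends to a nonlinear equation that requires renormalization.

Several questions remain open. A dynamical mean field involves $G(x,x)$, which our norm does not control, so the singular part would have to be expanded further. Higher loop orders, non-Gaussian data and lattice cutoffs need their own versions of Thm. 3.1. Quartic interactions in 1+3 dimensions are beyond the argument, because their corrections gain no power of the momentum. Finally, a derivation of the Boltzmann equation from (1) would require estimates that hold uniformly up to times of order $g^{-2}$.
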